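\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RelPsh}{\mathrm{RelPsh}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Sec}{\mathrm{Sec}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Direct proofs for realizations and blowups of relational presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Direct proofs for realizations and blowups}
\institute{}
\maketitle

\begin{abstract}
Chamoun and Mimram have characterized the cocontinuous functors on a category of relational presheaves. As an application, they have shown that the combinatorial blowup of a precubical set realizes to the blowup of the associated locally ordered space. We give direct and self-contained proofs of both theorems. The first one follows from a nerve adjunction, without syntactic categories or ind-completions. For the second one, we check the universal property of the blowup on the realization itself. This requires no sheaves, fibrations or subdivisions, and does not use the combinatorial description of the blowup due to Chamoun and Haucourt. Its geometric content is recovered from an elementary fact about the product order and a count of positive and negative coordinates.
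\end{abstract}

\section{Introduction}

\paragraph{Relational presheaves.}
In a relational presheaf, an element may have any number of faces of a given kind. For instance, an edge of a relational graph may have no source and two targets. Such objects describe open and non-Hausdorff spaces combinatorially, which makes them useful in the geometric semantics of concurrency. The passage from combinatorics to spaces was worked out by Chamoun and Mimram~\cite{CM}. This article simplifies the proofs of their two principal results.

\paragraph{Realization.}
To realize relational presheaves in a cocomplete category $\D$, one chooses an object of $\D$ for each shape and another one for each face relation. The first result says that these choices extend to a cocontinuous functor exactly when they form a model, in $\D^\op$, of the theory of relational presheaves, and it computes the extension as a colimit (Theorem~\ref{thm:real}). The proof in~\cite{CM} goes through the syntactic category of the theory, its ind-completion, and normal forms of formulas. We observe that being a model means that the associated nerve functor takes values in relational presheaves. The colimit is then a left adjoint to the nerve, and the theorem follows in a few lines.

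\paragraph{Blowup.}
Consider a vertex of a graph with two incoming and two outgoing edges. Blowing up replaces it by four points, one for each way of passing through it, and the result is a non-Hausdorff manifold. In general, the blowup of a locally ordered space $X$ is the universal $n$-dimensional ordered manifold locally embedded in $X$. The second result says that, when $X$ realizes an $n$-dimensional precubical set $P$, its blowup is the realization of a relational precubical set $\tilde P$, whose cubes are the pieces of $n$-dimensional grid occurring in $P$ (Theorem~\ref{thm:blowup}).

The proof in~\cite{CM} completes $\tilde P$ to a discrete fibration, turns it into a presheaf and then into a sheaf, and compares the étale space with the realization. It then passes to subdivisions in order to apply~\cite[Theorem 5.17]{CH}, which contains the geometric difficulty: every ordered copy of $\R^n$ in $X$ is locally a piece of grid. We prove this fact directly (Proposition~\ref{prop:rigid}), and the universal property follows at once. The argument rests on two remarks. An order embedding between open boxes of the same dimension acts on each coordinate separately. Near a point of $X$, a directed path can only gain positive coordinates and lose negative ones.

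\paragraph{Previous work.}
The two theorems, and the notions of brick and combinatorial blowup used here, are from~\cite{CM}. Blowups were introduced by Haucourt~\cite{H} for products of graphs, and extended to all locally ordered spaces by Chamoun and Haucourt~\cite{CH}, to whom the substance of Proposition~\ref{prop:rigid} is due. More recently, Chamoun~\cite{C} has obtained a variant of $\tilde P$ as a cofibrant replacement. This gives a universal property among relational precubical sets, whereas the one needed here ranges over ordered manifolds. What we call sectors are the elements of the positive neighborhoods of~\cite{CM} and of the upward neighborhoods of~\cite{C}.

Our tools are classical. The nerve argument is Kan's~\cite{Kan}. The presentation of relational structures as presheaves on a category of spans appears in~\cite{GM} as well as in~\cite{CM}. Lemma~\ref{lem:box} is proved with the standard example of a poset of dimension $n$, due to Dushnik and Miller~\cite{DM}, and its conclusion is known for order automorphisms of cubes (see for instance~\cite[\S3.1]{HTT}). Our contribution lies in the proofs, chiefly the retraction of Lemma~\ref{lem:embed} and the counting argument of Proposition~\ref{prop:rigid}.

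\paragraph{Plan of the paper.}
After fixing definitions (Section~\ref{sec:prelim}), we characterize realizations (Section~\ref{sec:real}). We then describe the realization of bricks and of the combinatorial blowup (Section~\ref{sec:pcset}), and prove the blowup theorem (Section~\ref{sec:blowup}). Appendix~\ref{sec:compare} compares our definitions with those of~\cite{CM}. In particular, it explains an adjustment that the wording of the definition of $\tilde P$ requires when two faces of a cube of $P$ may coincide.

\section{Preliminaries: relations, cubes and local orders}
\label{sec:prelim}

Fix a small category $\C$. A \emph{relational family} $P$ consists of a set $P(c)$ for each object $c$ and a relation $P(f)\subseteq P(c)\times P(d)$, written $a\to_f b$, for each $f:d\to c$. Morphisms are families of functions preserving the relations. A \emph{relational presheaf} is a family which is reflexive and transitive:
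\[
a\to_{\id}a,\qquad\qquad a\to_f b\ \text{ and }\ b\to_g b'\ \text{ imply }\ a\to_{fg}b'.
\]
The resulting category $\RelPsh(\C)$ is cocomplete: take colimits of the underlying sets, with the least reflexive and transitive relations containing the images of the given ones. An ordinary presheaf is a relational one, with $a\to_f b$ when $b=a\cdot f$.

A morphism $f:k\to m$ of the cube category $\square$ is a face inclusion $[0,1]^k\to[0,1]^m$. It inserts $m-k$ \emph{normal} coordinates, each equal to $0$ or $1$, among the $k$ given \emph{tangential} ones, whose order it keeps. Presheaves on $\square$ are \emph{precubical sets}. The usual realization of a precubical set is a CW complex, with a characteristic map $\chi_a$ defined on $[0,1]^{\dim a}$ for each cube $a$. In particular it is Hausdorff, and each compact subset meets finitely many open cubes~\cite[Propositions A.1 and A.3]{Hat}. A \emph{directed path} in it is a finite concatenation of paths $\chi_a\circ\gamma$, with $\gamma$ continuous and nondecreasing in each coordinate.

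The next definitions follow~\cite[\S2]{CH}. A \emph{locally ordered space} has a base of open sets $O$, called \emph{ordered opens}, each with a partial order $\le_O$. It is required that each point of $O\cap O'$ lie in an ordered open $O''\subseteq O\cap O'$ whose order is induced by both $\le_O$ and $\le_{O'}$. An \emph{embedding} of ordered spaces is a topological embedding which preserves and reflects the order. A continuous map is a \emph{local embedding} if it embeds some ordered neighborhood of each point in an ordered open; the latter can then be chosen freely among the ordered neighborhoods of the image point. A locally ordered space is \emph{$n$-euclidean} if each point has an ordered neighborhood isomorphic to $\R^n$ with the product order.

A \emph{locally ordered realization} of a precubical set is its usual realization, with ordered opens such that $z\le_O z'$ exactly when a directed path in $O$ leads from $z$ to $z'$. Further conditions are imposed in~\cite{CH}; we do not need them.

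\begin{definition}
A \emph{blowup} of a locally ordered space $X$ is a local embedding $\tilde X\to X$, with $\tilde X$ $n$-euclidean, along which every local embedding $E\to X$ with $E$ $n$-euclidean has a unique continuous lift.
\end{definition}
Any two blowups are homeomorphic over $X$: each lifts to the other, and the composites are identities by uniqueness.

\section{Realizations from nerves}
\label{sec:real}

Let $\A$ be the category with an object $c$ for each object of $\C$, an object $R_f$ for each $f:d\to c$, and with $\iota^0_f:c\to R_f$ and $\iota^1_f:d\to R_f$ as its only non-identity arrows. A relational family $P$ gives a presheaf $FP$ on $\A$, with $FP(c)=P(c)$ and $FP(R_f)=P(f)$. The functor $F$ is full and faithful, and we use it to identify relational families with the presheaves whose spans are jointly injective.

Let $\D$ be a cocomplete category. For a functor $M:\A\to\D$, we write $\iota_f:M(c)\sqcup M(d)\to M(R_f)$ for the map with components $M(\iota_f^0)$ and $M(\iota_f^1)$.

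\begin{definition}
\label{def:model}
The functor $M$ is a \emph{model} if, for all $f:d\to c$ and $g:e\to d$,
\begin{enumerate}
\item[(0)] $\iota_f$ is an epimorphism,
\item[(1)] the codiagonal $M(c)\sqcup M(c)\to M(c)$ factors through $\iota_{\id_c}$,
\item[(2)] the canonical map $M(c)\sqcup M(e)\to M(R_f)\sqcup_{M(d)}M(R_g)$ factors through $\iota_{fg}$.
\end{enumerate}
Morphisms of models are natural transformations.
\end{definition}
These are the conditions of~\cite{CM}, where (2) carries an additional summand $M(d)$ which has no effect. They express the axioms of relational presheaves in $\D^\op$. The \emph{nerve} of an object $X$ of $\D$ is the presheaf $N_MX=\D(M-,X)$ on $\A$.

\begin{lemma}
\label{lem:nerve}
The functor $M$ is a model if and only if every $N_MX$ is a relational presheaf.
\end{lemma}
\begin{proof}
Condition (0) says that the spans of every $N_MX$ are jointly injective. When it holds, $x\to_f y$ means that $(x,y)$ factors through $\iota_f$. Reflexivity for all $X$ is equivalent to its universal instance, where $X=M(c)$ and $x=\id$, and this is (1). A chain $x\to_f y\to_g z$ amounts to a map from $M(R_f)\sqcup_{M(d)}M(R_g)$ to $X$. Transitivity for all $X$ is thus equivalent to the instance where this map is the identity, and this is (2).\qed
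\end{proof}

Let $Y(c)$ be the relational presheaf with one element, of sort $c$. Let $Y(R_f)$ have two elements $x$ and $y$, with $x\to_f y$ as its only pair besides the reflexive ones. Morphisms from them to $P$ correspond to elements of $P(c)$ and of $P(f)$ respectively. We thus have a functor $Y:\A\to\RelPsh(\C)$ with $N_YP\cong P$, and $Y$ is a model by Lemma~\ref{lem:nerve}.

\begin{theorem}
\label{thm:real}
The assignment $L\mapsto LY$ is an equivalence from the category of cocontinuous functors $\RelPsh(\C)\to\D$ to the category of models. Its inverse sends $M$ to the functor
\[
\hat M(P)=\colim_{(s,a)\in\int FP}M(s).
\]
In particular, a functor $M:\A\to\D$ extends along $Y$ to a cocontinuous functor if and only if it satisfies (0), (1) and (2).
\end{theorem}
\begin{proof}
A cocontinuous $L$ preserves coproducts, pushouts, epimorphisms and factorizations, so $LY$ is a model. For a model $M$, the definition of a colimit and Lemma~\ref{lem:nerve} give bijections
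\[
\D(\hat MP,X)\cong\Psh(\A)(FP,N_MX)\cong\RelPsh(\C)(P,N_MX),
\]
natural in $M$, $P$ and $X$. Hence $\hat M$ is left adjoint to $N_M$, and is cocontinuous. For $P=Y(s)$, the right-hand side is $\D(M(s),X)$, whence $\hat MY\cong M$. For $M=Y$, we find that $\hat Y$ is left adjoint to the identity, whence $\hat Y\cong\id$. Since $L$ preserves the colimit defining $\hat Y$, we get $L\cong L\hat Y\cong\widehat{LY}$, naturally in $L$.\qed
\end{proof}

\begin{remark}
\label{rem:fam}
The same proof applies to relational families: keep only condition (0), and omit the reflexive pairs from $Y$.
\end{remark}

\section{Realizing cubes and bricks}
\label{sec:pcset}

\subsection{Geometric realization}

Following~\cite{CM}, the \emph{geometric realization} $|{-}|$ is the functor on relational families over $\square$ given by Remark~\ref{rem:fam} for
\[
M(m)=(0,1)^m,\qquad M(R_f)=(0,1)^m\cup f\big((0,1)^k\big)\subseteq[0,1]^m\quad(f:k\to m).
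\]
In all our examples, $\to_{\id}$ is equality. The colimit formula then shows that the points of $|Q|$ are the pairs $(b,t)$ with $b$ a cube of $Q$ and $t\in(0,1)^{\dim b}$. It also shows that a subset $W$ is open exactly when
\begin{equation}
\label{eq:open}
(b,t)\in W\text{ and }a\to_f b\quad\Longrightarrow\quad(a,u)\in W\text{ for all $u$ close to }f(t).
\end{equation}
If $Q$ is a finite set of cells of a subdivided box, with all their face relations, this says that $W$ contains a ball around each of its points. In this case $|Q|$ has the euclidean topology. For a precubical set $P$, condition~\eqref{eq:open} holds for $W$ if and only if it holds for every $\chi_a^{-1}(W)$, so that $|P|$ is the usual realization.

\subsection{Bricks and the combinatorial blowup}

From now on, $P$ is a precubical set with no cube of dimension greater than $n$.

For $0\le k\le n$, cut the box $(0,1)^k\times(-1,1)^{n-k}$ into $3^{n-k}$ cells according to the signs $w_i\in\{-,0,+\}$ of the coordinates $i>k$. The \emph{free} axes of the cell $w$ are those with $i\le k$ or $w_i\ne0$. Choose a total order on the free axes of each cell, in such a way that faces carry the induced orders; we number the first $k$ axes according to their order. Up to translation, each cell is then a standard open cube, and each face inclusion is a morphism of $\square$. The relational precubical set $B$ so obtained is an \emph{$(n,k)$-brick}, and $|B|$ is the box we started with.

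The cell $w=0$ is written $\min B$. Each cell $b$ satisfies $b\to_{f_b}\min B$ for exactly one morphism $f_b$. The cells having $b$ as a face form an $(n,\dim b)$-brick $N(b)$.

A morphism $\alpha:B\to P$ is a \emph{local embedding} if $\alpha(a)\ne\alpha(a')$ whenever $a\ne a'$ and $a\to_f b$, $a'\to_f b$ for some $f$ and $b$. A \emph{sector} at a cube $c$ of $P$ is a pair $(a,f)$ with $a\cdot f=c$. Since $a\to_f b$ implies $f_a=ff_b$, the morphism $\alpha$ is a local embedding exactly when the sectors $(\alpha(b),f_b)$ at $\alpha(\min B)$ are distinct. We write $\Sec(\alpha)$ for the set of these $3^{n-k}$ sectors.

\begin{definition}
\label{def:bup}
The $k$-cubes of the \emph{blowup} $\tilde P$ are the images $S$ (on cubes and on related pairs) of local embeddings $\alpha:B\to P$ of $(n,k)$-bricks. We have $S\to_f S'$ when $S$ and $S'$ are the images of $\alpha:B\to P$ and $\alpha':B'\to P$, with $\alpha=\alpha'\iota$ for a monomorphism $\iota$ such that $\iota(\min B)\to_f\min B'$. The morphism $\beta:\tilde P\to P$ sends $S$ to $\alpha(\min B)$, its only cube of dimension $k$.
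\end{definition}

The related pairs of $S$ ending at $\beta(S)$ are exactly the elements of $\Sec(\alpha)$, so $S$ determines $\Sec(\alpha)$. The converse is the first part of the next lemma.

\begin{lemma}
\label{lem:lift}
Let $\alpha:B\to P$ be a local embedding of a brick.
\begin{enumerate}
\item[(i)] The set $\Sec(\alpha)$ determines $\alpha$ up to an isomorphism of bricks.
\item[(ii)] Let $\tilde\alpha(b)$ be the image of $\alpha|_{N(b)}$. Then $\tilde\alpha:B\to\tilde P$ is a morphism, $\beta\tilde\alpha=\alpha$, and $|\tilde\alpha|$ is an open map.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We show that $a\to_g b$ holds if and only if $\alpha(a)\cdot g=\alpha(b)$ and $f_a=gf_b$, so that the relations of $B$ can be read on the sectors. Necessity is clear. Conversely, if $f_a=gf_b$, the face $g$ of $a$ has $\min B$ as a face, so it is a cell $b'$ of $B$, and $f_{b'}=f_b$. Moreover $\alpha(b')=\alpha(a)\cdot g=\alpha(b)$, and thus $b'=b$.

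(ii) If $a\to_f b$, the inclusion $N(a)\subseteq N(b)$ gives $\tilde\alpha(a)\to_f\tilde\alpha(b)$. Conversely, suppose that $S\to_f\tilde\alpha(b)$. By (i), $S$ is the image of $\alpha\iota$ for a monomorphism $\iota:B'\to N(b)$ such that $a=\iota(\min B')$ satisfies $a\to_f b$. The inclusion $\Sec(\alpha\iota)\subseteq\Sec(\alpha|_{N(a)})$ is between sets of the same size, so $S=\tilde\alpha(a)$. Thus every relation ending at $\tilde\alpha(b)$ comes from one ending at $b$. In particular, $\tilde P$ is transitive and its relation $\to_\id$ is equality. It also follows that property~\eqref{eq:open} passes from a subset of $|B|$ to its image.\qed
\end{proof}

\section{The realization of the blowup is universal}
\label{sec:blowup}

Let $X$ be a locally ordered realization of $P$.

\subsection{Coordinates around a point}

Fix a point $p=(c,t)$ of $X$, put $k=\dim c$, and choose $\varepsilon>0$ with $2\varepsilon$ smaller than $1$ and than all $t_i$ and $1-t_i$. For a sector $s=(a,f)$ at $c$, set
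\[
K_s=\{v\mid \|v\|_\infty<\varepsilon,\ f(t)+v\in[0,1]^{\dim a}\},\qquad \chi_s(v)=\chi_a(f(t)+v).
\]
The $k$ tangential coordinates of $v$ range over $(-\varepsilon,\varepsilon)$. Each normal one ranges over $[0,\varepsilon)$ or over $(-\varepsilon,0]$. Setting some normal coordinates to zero gives another sector $s'$, a \emph{face} of $s$, and $\chi_s$ restricts to $\chi_{s'}$.

Let $V=V_\varepsilon$ be the union of the images of the maps $\chi_s$. The preimage $\chi_a^{-1}(V)$ is the union of the boxes $f(t)+K_{(a,f)}$, which are open in the cube and, by the choice of $\varepsilon$, disjoint. This has three consequences.
\begin{itemize}
\item The set $V$ is open, and is obtained by gluing the $K_s$ along faces.
\item Each $z\in V$ is uniquely of the form $\chi_s(v)$ with no normal coordinate of $v$ equal to zero. We call $s$ the \emph{sector of $z$} and $v$ its \emph{coordinates}.
\item A directed path in $V$ is a concatenation of images of nondecreasing paths in the $K_s$.
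\end{itemize}
Let $\nu^+(z)$ and $\nu^-(z)$ be the numbers of positive and of negative normal coordinates of $z$. The open cube containing $z$ has dimension $k+\nu^+(z)+\nu^-(z)\le n$. In the rest of this subsection and in the next one, $O$ is any ordered open with $p\in O\subseteq V$.

\begin{lemma}
\label{lem:order}
\begin{enumerate}
\item[(i)] If $z\le_O z'$, then $\nu^+(z)\le\nu^+(z')$ and $\nu^-(z)\ge\nu^-(z')$.
\item[(ii)] Given finitely many sectors, there is $\eta\in(0,\varepsilon)$ such that two points of $V_\eta$ in the same one of these sectors lie in $O$, and satisfy $z\le_O z'$ if and only if their coordinates satisfy $v\le v'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along a nondecreasing path in $K_s$, a positive coordinate stays positive, and a negative one was negative before. This gives (i). If a directed path in $O$ joins two points of the same sector, then $\nu^+$ and $\nu^-$ are constant along it. The path therefore stays in that sector, and $v\le v'$. For the converse, choose $\eta$ such that each of the given $\chi_s$ sends vectors of norm less than $\eta$ into $O$, and follow the segment from $v$ to $v'$.\qed
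\end{proof}

\begin{lemma}
\label{lem:embed}
Let $\alpha:B\to P$ be a local embedding of a brick with $\alpha(\min B)=c$. Then $|\alpha|$ embeds every small enough open box around $(t,0)\in|B|$ in $O$.
\end{lemma}
\begin{proof}
A small box is sent into $O$, and its nondecreasing segments are sent to directed paths, so the order is preserved. It remains to find a continuous and order-preserving left inverse.

For $i>k$, let $e_i^+$ and $e_i^-$ be the sectors in $\Sec(\alpha)$ of the two cells whose only nonzero sign is $w_i$. For a normal coordinate $j$ of a sector $s$, let $s|j$ be the face of $s$ in which all other normal coordinates vanish. Define $r:V\to\R^n$ by taking the tangential coordinates as its first $k$ components, and
\[
r_i(\chi_s(v))=\sum_{j\,:\ s|j\,\in\,\{e_i^+,\,e_i^-\}}v_j\qquad\text{for }i>k.
\]
These formulas are compatible with faces. Hence $r$ is well defined, continuous, and nondecreasing along directed paths. As the $2(n-k)$ sectors $e_i^\pm$ are distinct, $r$ sends $|\alpha|((t,0)+y)$ to $y$ for small $y$.\qed
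\end{proof}

\subsection{Every embedded box is a brick}

We write $y\ll y'$ when $y_i<y'_i$ for all $i$.

\begin{lemma}
\label{lem:box}
Let $D\subseteq\R^n$ be a nonempty open box, let $m\le n$, and let $\theta:D\to\R^m$ be continuous, with $y\le y'$ if and only if $\theta(y)\le\theta(y')$. Then $m=n$ and, up to a permutation of its components, $\theta(y)=(\theta_1(y_1),\dots,\theta_n(y_n))$ with each $\theta_i$ strictly increasing.
\end{lemma}
\begin{proof}
Take $l\ll x\ll x'\ll u$ in $D$. Let $a^i$ be $l$ with its $i$-th coordinate raised to $x'_i$, and let $b^i$ be $u$ with its $i$-th coordinate lowered to $x_i$. Then $a^i\not\le b^i$, while $a^i\le b^j$ for $i\ne j$. For each $i$, there is thus an index $q=\sigma(i)$ with $\theta_q(a^i)>\theta_q(b^i)$. No index $q$ works for two values $i\ne j$, since this would give
\[
\theta_q(a^i)>\theta_q(b^i)\ge\theta_q(a^j)>\theta_q(b^j)\ge\theta_q(a^i).
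\]
So $m=n$, and $\sigma$ is a uniquely determined permutation. It is locally constant as a function of $(l,x,x',u)$, which ranges over a convex set. It is therefore constant, and we may assume that it is the identity.

Now let $y,z\in D$ with $y_i>z_i$. Choose the four points so that $x_i=z_i$, $x'_i=y_i$ and $l\ll y,z\ll u$. Then $\theta_i(y)\ge\theta_i(a^i)>\theta_i(b^i)\ge\theta_i(z)$. By continuity, $y_i\ge z_i$ implies $\theta_i(y)\ge\theta_i(z)$, so $\theta_i$ depends only on the $i$-th coordinate.\qed
\end{proof}

\begin{proposition}
\label{prop:rigid}
Let $\varphi$ be an embedding of $D=(-\delta,\delta)^n$ in $O$ with $\varphi(0)=p$. After decreasing $\delta$, we have $\varphi=|\alpha|\circ h$, where $\alpha:B\to P$ is a local embedding of an $(n,k)$-brick and $h:D\to|B|$ is continuous and open, with $h(0)=(t,0)$.
\end{proposition}
\begin{proof}
By compactness, we can decrease $\delta$ so that $\varphi(D)$ meets finitely many sectors. We decrease it again so that $\varphi(D)\subseteq V_\eta$, with $\eta$ given by Lemma~\ref{lem:order}(ii). Lemma~\ref{lem:box} then applies to the coordinates of $\varphi$ on any open box that $\varphi$ sends into a single sector. We abbreviate $\nu^\pm(\varphi(y))$ to $\nu^\pm(y)$. We call $y$ \emph{generic} if $\varphi(y)$ lies in an open $n$-cube, that is, if $\nu^+(y)+\nu^-(y)=n-k$.

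\smallskip\noindent\emph{Step 1: generic points are dense.}
In a nonempty open subset of $D$, pick a point whose image lies in an open cube of largest possible dimension $m$. Open $m$-cubes are open in the $m$-skeleton, so a box around this point is sent into a single sector. By Lemma~\ref{lem:box}, $m=n$.

\smallskip\noindent\emph{Step 2: the form of $\varphi$ on a generic box.}
Let $D'\subseteq D$ be defined by requiring some coordinates to be positive and some others to be negative, and suppose that all its points are generic. Being connected, it is sent into a single sector $s$. By Lemma~\ref{lem:box}, up to a permutation of the coordinates of $K_s$,
\begin{equation}
\label{eq:diag}
\varphi(y)=\chi_s\big(\theta_1(y_1),\dots,\theta_n(y_n)\big)
\end{equation}
on $D'$, with each $\theta_i$ continuous, strictly increasing and bounded by $\eta$. Extending the $\theta_i$ continuously to $0$ where needed, we see that~\eqref{eq:diag} holds on the closure of $D'$ in $D$. Since $\varphi(0)=p$, we have $\theta_i(0)=0$ for all $i$.

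\smallskip\noindent\emph{Step 3: there is a set $T$ of $n-k$ indices such that $y$ is generic whenever $y_i\ne0$ for all $i\in T$.}
If $0\ll y$, pick a generic $y'$ with $0\ll y'\ll y$. Then $\nu^-(y')\le\nu^-(0)=0$, so $\nu^+(y)\ge\nu^+(y')=n-k$, and $y$ is generic. Step 2 thus applies to the positive orthant. Let $T^+$ be the set of the $n-k$ indices for which $\theta_i$ is a normal coordinate there. For $y\ge0$, we have $\nu^+(y)=\#\{i\in T^+\mid y_i>0\}$. Define $T^-$ symmetrically from the negative orthant. Comparing an arbitrary $y$ with $\max(y,0)$ and $\min(y,0)$, Lemma~\ref{lem:order}(i) gives
\begin{equation}
\label{eq:count}
\nu^+(y)\le\#\{i\in T^+\mid y_i>0\},\qquad \nu^-(y)\le\#\{i\in T^-\mid y_i<0\}.
\end{equation}
Take a generic $y$ which is negative on $T^+$ and positive elsewhere. Adding the two inequalities gives $n-k\le\#(T^+\cap T^-)$, so $T^+=T^-$. Call this set $T$.

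The right-hand sides of~\eqref{eq:count} now add up to at most $n-k$, so both inequalities are equalities at generic points. A point $y$ with no zero coordinate in $T$ lies between two generic points having the same signs as $y$ on $T$. By Lemma~\ref{lem:order}(i), the equalities hold at $y$ too, and $y$ is generic.

\smallskip\noindent\emph{Step 4: the brick.}
Renumber the axes so that $T=\{k+1,\dots,n\}$. For $w\in\{-,0,+\}^T$, let $D_w$ be the set of points of $D$ with signs $w$ on $T$. If $w$ has no zero entry, Step 2 applies to $D_w$. For $i\le k$, the function $\theta_i$ then takes both signs, so it is a tangential coordinate. The remaining $\theta_i$ are therefore the normal ones.

An arbitrary $D_w$ lies in the closure of one of these boxes. Restricting~\eqref{eq:diag}, we find that $\varphi$ sends $D_w$ into a single sector $s_w$, with coordinates the $\theta_i(y_i)$ for the free axes $i$ of $w$, listed in some order. The sector, the order and the functions are determined by $\varphi|_{D_w}$, so they do not depend on the box chosen. Hence the orders are compatible with faces, and define a brick $B$ once the first $k$ axes are renumbered. The sectors $s_w$ are compatible with faces too, and define a morphism $\alpha:B\to P$. By considering the $w$ with at most one nonzero entry, we see that the $\theta_i$ of the various boxes glue to continuous strictly increasing functions on $(-\delta,\delta)$. Therefore $\varphi=|\alpha|\circ h$, where
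\[
h(y)=(t,0)+\big(\theta_1(y_1),\dots,\theta_n(y_n)\big)
\]
is continuous and open. Finally, $\varphi(D_w)$ contains all points of sector $s_w$ with small enough coordinates. Since $\varphi$ is injective, the $s_w$ are distinct, and $\alpha$ is a local embedding.\qed
\end{proof}

\subsection{The universal property}

\begin{theorem}
\label{thm:blowup}
Let $P$ be a precubical set of dimension at most $n$, and let $X$ be a locally ordered realization of $P$. Then $|\tilde P|$ carries a local order for which $|\beta|:|\tilde P|\to X$ is a blowup. Consequently, the underlying space of the blowup $\tilde X$ is homeomorphic to $|\tilde P|$ over $X$.
\end{theorem}
\begin{proof}
Let $(S,t)$ be a point of $|\tilde P|$, with $S$ the image of $\alpha$. By Lemma~\ref{lem:embed}, $|\alpha|=|\beta|\circ|\tilde\alpha|$ embeds a small box around $(t,0)$ in any given small ordered neighborhood $O$ of $(\beta(S),t)$. By Lemma~\ref{lem:lift}(ii), $|\tilde\alpha|$ is then a homeomorphism from this box onto an open neighborhood of $(S,t)$. We call this neighborhood a \emph{chart}. We give it the order of the box, which is also the order pulled back from $O$. Charts form a base, and their orders are locally compatible because those of $X$ are. So $|\tilde P|$ is $n$-euclidean and $|\beta|$ is a local embedding.

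Let $\varphi:E\to X$ be a local embedding with $E$ $n$-euclidean. Let $e\in E$ and write $\varphi(e)=(c,t)$. By Proposition~\ref{prop:rigid}, we have $\varphi=|\alpha|\circ h$ near $e$, so $|\tilde\alpha|\circ h$ is a continuous lift of $\varphi$ near $e$.

Let $\psi$ be any continuous lift defined near $e$. Write $\psi(e)=(S',t)$, with $S'$ the image of $\alpha'$. A small neighborhood $U$ of $e$ is sent by $\psi$ into a small chart around $(S',t)$, so $\varphi(U)$ only meets sectors in $\Sec(\alpha')$. Since $h$ is open, $\varphi(U)$ meets every sector in $\Sec(\alpha)$. Both sets have $3^{n-\dim c}$ elements, so they are equal. By Lemma~\ref{lem:lift}(i), $S'$ is the image of $\alpha$.

The value of a lift at each point is thus determined by $\varphi$. Hence the local lifts glue, and the resulting continuous lift is unique.\qed
\end{proof}

\section{Conclusion}

Both theorems come down to checking a universal property on an explicit object. For the blowup, the geometric input is the order dimension of $\R^n$ together with the monotonicity of $\nu^+$ and $\nu^-$. The argument does not require $P$ to be locally finite, or its cubes to have distinct faces, and it reproves the existence of the blowup for the spaces considered. The bound on the dimension of $P$ is essential: the diagonal of a square is an embedded line which follows no edge, so Proposition~\ref{prop:rigid} fails for $n=1$ in a complex of dimension~$2$.

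\appendix

\section{Comparison of definitions}
\label{sec:compare}

\paragraph{Bricks.}
Let $I$ and $J$ be the directed paths with one and two edges. In~\cite{CM}, a brick is the neighborhood of the central cube in a precubical set which becomes isomorphic to $I^{\otimes k}\otimes J^{\otimes(n-k)}$ after passing to symmetric precubical sets. This passage forgets exactly the numbering of the axes of each cube. Such a precubical set is therefore the complex $[0,1]^k\times[-1,1]^{n-k}$, with an order on the axes of each cube, compatible with faces. The neighborhood consists of the cells in the interior, so it is a brick in our sense. Conversely, compatible orders on the interior cells extend to the whole complex: give each boundary cube the order induced by the smallest interior cell of which it is a face. The two notions of brick thus coincide.

\paragraph{The combinatorial blowup.}
Definition~\ref{def:bup} differs from the wording of~\cite{CM} in two respects. First, the cubes of $\tilde P$ are described there as the subobjects onto which a brick maps surjectively, and we take surjectivity to include related pairs. Second, the face relation is written there as $\alpha(\min B)\to_f\alpha'(\min B')$, and we test it before applying $\alpha'$, as $\iota(\min B)\to_f\min B'$.

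Neither point matters when $P$ is \emph{non-self-linked}, meaning that $a\cdot f=a\cdot f'$ implies $f=f'$. This is the class for which the existence of a locally ordered realization is recalled in~\cite[\S2.4]{CH}. Indeed, let $\alpha$ be a local embedding of a brick in such a $P$. If $\alpha(a)\cdot g=\alpha(b)$, then $\alpha(a)\cdot gf_b=\alpha(a)\cdot f_a$, so $f_a=gf_b$. The proof of Lemma~\ref{lem:lift}(i) then gives $a\to_g b$. Hence $\alpha$ is injective and reflects all relations, and the two wordings define the same $\tilde P$.

For a self-linked $P$, the positions of the faces have to be remembered, as they are in the subdivision used for the proof in~\cite{CM}. Take $n=1$, and let $P$ have one vertex and two loops $a$ and $b$. One vertex of $\tilde P$ stands for arriving by $a$ and leaving by $b$. If its face relations were tested in $P$, it would be both a source and a target of both edges, and $|\tilde P|$ would not be a manifold. With Definition~\ref{def:bup}, it is only a target of $a$ and a source of $b$, and Theorem~\ref{thm:blowup} holds whether or not $P$ is self-linked.

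\end{document}
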